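\documentclass[twocolumn,prl]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Exact Quantum Speed Limit for Given Mean Energy, Energy Uncertainty, and Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state with a bounded energy spectrum obeys three speed limits: the Mandelstam--Tamm bound, the Margolus--Levitin bound, and the dual of the latter.
Each is optimal for the single quantity it uses.
Here we determine, for every target fidelity, the optimal limit when the mean energy, the energy uncertainty, and the spectral edges are known together.
It equals the Mandelstam--Tamm bound if the uncertainty does not exceed the distance of the mean from the nearer edge.
Otherwise it is generically stronger than all three bounds, by a factor that can be arbitrarily large.
The limit is attained by states occupying at most four levels.
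It shows that the shortest orthogonalization time can jump between dynamical regimes, and that this time diverges for maximal uncertainty unless the mean lies at the center of the band.
\end{abstract}

\maketitle

Quantum speed limits turn partial knowledge of the energy of a state into a lower bound on the time it needs to change \cite{Deffner2017}.
For a time-independent Hamiltonian $\hat H$, the Mandelstam--Tamm (MT) bound uses the energy uncertainty $\Delta E$ \cite{MT,Fleming}, and the Margolus--Levitin (ML) bound uses the mean energy $E$ above the bottom of the spectrum \cite{ML,GLM}.
Ness, Alberti, and Sagi added a dual ML bound for states whose energies lie in a band $[0,W]$ \cite{Ness2022}.
According to their unified limit, the overlap $|\braket{\psi_0|\psi_t}|$ cannot fall to $\delta\in[0,1)$ before the time ($\hbar=1$)
\begin{equation}
\tau_{\rm U}(\delta)=\max\left\{\frac{\arccos\delta}{\Delta E},\frac{\alpha(\delta)}{E},\frac{\alpha(\delta)}{W-E}\right\}.
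\label{eq:unified}
\end{equation}
The function $\alpha$, obtained numerically in Ref.~\cite{GLM}, has since been derived analytically \cite{HS,Chau2023}:
\begin{equation}
\begin{gathered}
\alpha(\delta)=\min_{|1-2p|\le\delta}\,p\,X(p,\delta),\\
X(p,\delta)=2\arcsin\sqrt{\frac{1-\delta^2}{4p(1-p)}}.
\end{gathered}
\label{eq:alpha}
\end{equation}
The minimizer $p_\delta$ is unique, and the ML bound is saturated only by two-level states with weight $1-p_\delta$ at zero energy \cite{HS}.

The states that saturate each term of Eq.~\eqref{eq:unified} are now well understood \cite{HS,Sonnerborn,Smolic}, and the orthogonalization of qutrits has been compared with these bounds \cite{Sevilla,Espino}.
This leaves open how fast a state can be when $E$, $\Delta E$, and $W$ are all prescribed.
Levitin and Toffoli settled the case $\delta=0$, $W=\infty$, where Eq.~\eqref{eq:unified} can be approached for any ratio $\Delta E/E$ \cite{LT}.
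For a finite band, Ref.~\cite{Ness2022} presents Eq.~\eqref{eq:unified} as the best limit obtainable from two energy moments.

In this letter, we solve the problem for all $E$, $\Delta E$, $W$, and $\delta$.
We find that Eq.~\eqref{eq:unified} is generically not optimal in two of the three dynamical regimes of Ref.~\cite{Ness2022}.
We derive two bounds on the overlap and prove that the larger one, when positive, is always attained in those regimes.
We then extract closed forms from two- and three-level states, obtain a limit that diverges where Eq.~\eqref{eq:unified} stays finite, and comment on experimental tests.

We begin by fixing the problem and recalling the standard method.
Let $x\in[0,L]$, with $L=Wt$, denote energy multiplied by time, and let $\mu$ be its probability distribution in the state, which may be discrete or continuous.
Then $\braket{\psi_t|\psi_0}=\int e^{ix}d\mu$.
We call $\mu$ admissible if it has mean $Et$ and standard deviation $\Delta E\,t>0$.
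Every admissible $\mu$ is realized by some state and Hamiltonian, so the optimal limit is
\begin{equation}
\begin{gathered}
F(t)=\min_{\mu\ \rm admissible}\Big|\int e^{ix}d\mu\Big|,\\
\tau(\delta)=\min\{t:F(t)\le\delta\}.
\end{gathered}
\label{eq:def}
\end{equation}
The first minimum exists by weak compactness, and $F$ is continuous because every overlap is $W$-Lipschitz in $t$.
The same limit holds for mixed states, whose root fidelity is at least $|\mathrm{Tr}\,\rho\, e^{-i\hat Ht}|$ by Uhlmann's theorem \cite{Uhlmann}.

If a polynomial $q$ of degree at most two satisfies $q(x)\le\cos(x-\theta)$ on $[0,L]$ for some $\theta$, then
\begin{equation}
F(t)\ge\int q\,d\mu ,
\label{eq:minorant}
\end{equation}
and the right side is the same for all admissible $\mu$.
Linear polynomials give the ML bounds \cite{ML,GLM}, and a parabola gives the MT bound \cite{KZ}.
Indeed, for $0<h<\pi$ the function $\cos y+y^2\sin h/(2h)$ has derivative $y(\sin h/h-\sin y/y)$.
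It decreases on $[0,h]$, increases on $[h,\pi]$, and for $y>\pi$ exceeds its value at $\pi$.
Thus
\begin{equation}
\cos y\ge\cos h-\frac{\sin h}{2h}\,(y^2-h^2),
\label{eq:MTineq}
\end{equation}
with equality only at $y=\pm h$.
Setting $y=x-Et$ and $h=\Delta E\,t\le\pi/2$ gives $F\ge\cos(\Delta E\,t)$, with equality only for equal weights at the energies $E\pm\Delta E$.

In the MT regime, $\Delta E\le\min\{E,W-E\}$, these two energies lie in the band, so $\tau(\delta)=\arccos\delta/\Delta E$.
The ML regime, $\Delta E>E$, and the dual regime, $\Delta E>W-E$, are exchanged by inverting the spectrum \cite{Ness2022}.
We therefore assume $\Delta E>E$ from now on; the dual results follow from $E\mapsto W-E$.
Define
\begin{equation}
\begin{gathered}
D=\braket{\hat H(W-\hat H)}=E(W-E)-\Delta E^2,\\
\omega_-=\frac{D}{W-E},\qquad \omega_+=E+\frac{\Delta E^2}{E}.
\end{gathered}
\end{equation}
One always has $D\ge0$ \cite{BD}.
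If $D=0$, only the band edges are occupied and $F=|W-E+Ee^{iWt}|/W$, so we take $D>0$.
Note that $E<W/2$, because $E(W-2E)=D+\Delta E^2-E^2>0$.

We now construct the two bounds.
For $v>0$, let $\epsilon_v=\pm1$ be the sign of $\cos v$, with $\epsilon_v=1$ if $\cos v=0$, and define the universal function
\begin{equation}
\gamma(v)=\sup_{0\le y<v}\frac{\epsilon_v(\cos v-\cos y)}{v^2-y^2}.
\end{equation}
By construction, for $0\le x\le2v$,
\begin{equation}
\epsilon_v\cos(x-v)\ge|\cos v|-\gamma(v)\,x(2v-x).
\label{eq:vineq}
\end{equation}
This covers the band whenever $v\ge L/2$, and Eq.~\eqref{eq:minorant} gives $F\ge B$, where
\begin{equation}
B(t)=\!\!\sup_{0\le v-L/2\le\pi}\!\!\big[\,|\cos v|-\gamma(v)Et(2v-\omega_+t)\big].
\label{eq:B}
\end{equation}

The second bound comes from states on the three energies $0$, $\lambda$, $W$.
The moments fix their weights to be
\begin{equation}
\begin{gathered}
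w_0=\frac{(W-E)(\lambda-\omega_-)}{W\lambda},\qquad
w_1=\frac{D}{\lambda(W-\lambda)},\\
w_2=\frac{E(\omega_+-\lambda)}{W(W-\lambda)}.
\end{gathered}
\label{eq:weights}
\end{equation}
These define an admissible distribution $\mu_\lambda$ exactly when $\omega_-\le\lambda\le\omega_+$.
The smallest overlap in this family is
\begin{equation}
Q(t)=\min_{\omega_-\le\lambda\le\omega_+}\big|w_0+w_1e^{i\lambda t}+w_2e^{iWt}\big|\ge F(t).
\label{eq:Q}
\end{equation}
Choose any minimizing $\lambda$ and write its amplitude as $Qe^{i\theta_\lambda}$.
Let $q_\lambda$ be the polynomial of degree at most two that agrees with $\cos(x-\theta_\lambda)$ at the occupied points of $\mu_\lambda$.
For $\lambda=\omega_\pm$ there are only two such points, and we also match the slope at $x=\lambda t$.
Then $\int q_\lambda\,d\mu=\int q_\lambda\,d\mu_\lambda=Q$ for every admissible $\mu$.
Lowering $q_\lambda$ until it lies below the cosine gives $F\ge C$, where
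\begin{equation}
C(t)=Q(t)+\min_{0\le x\le L}\big[\cos(x-\theta_\lambda)-q_\lambda(x)\big].
\label{eq:C}
\end{equation}

Both $B$ and $C$ involve only successive optimizations over one real variable.
Our main result is that together they are exact at all times $t>0$:
\begin{equation}
F(t)=\max\{0,\,B(t),\,C(t)\}.
\label{eq:main}
\end{equation}
No bound that uses only $E$, $\Delta E$, and the band can therefore improve on Eq.~\eqref{eq:main}.

To prove it, we may assume $F>0$ and must show that $F=B$ or $F=C$.
The first step is the duality argument of classical moment theory \cite{KS}.
The admissible amplitudes form a compact convex set in the complex plane.
If $Fe^{i\theta}$ is its unique point nearest the origin, then $F$ is also the minimum of $\int\cos(x-\theta)\,d\mu$.
For this fixed $\theta$, that minimum is a convex function of the two prescribed moments.
Since $\Delta E>0$ and $D>0$, our moments lie in the interior of its domain, where it has a supporting plane.
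Evaluating the plane at the moments $(x,x^2)$ of point masses gives a polynomial $q(x)=cx^2+bx+a$ with
\begin{equation}
g(x)\equiv\cos(x-\theta)-q(x)\ge0,\qquad\int q\,d\mu=F,
\end{equation}
for $x\in[0,L]$ and admissible $\mu$.
Every minimizer in Eq.~\eqref{eq:def} is thus supported on the zeros of $g$, and it satisfies
\begin{equation}
\int\cos(x-\theta)\,d\mu=F,\qquad\int\sin(x-\theta)\,d\mu=0.
\label{eq:phase}
\end{equation}
At a zero in the open interval $(0,L)$ we have $g'=0$ and $g''\ge0$.

Suppose that $g$ has at most one such interior zero.
A minimizer is then one of the $\mu_\lambda$, so $F=Q$.
The $\mu_\lambda$ chosen in Eq.~\eqref{eq:C} is consequently a minimizer too.
Hence $\theta_\lambda=\theta$, and $q$ satisfies the conditions that define $q_\lambda$.
It follows that $q_\lambda=q$ and $C=Q=F$.

Suppose instead that $g$ has two interior zeros $v\pm h$, with $h>0$, and put $\beta=v-\theta$.
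The values and slopes of $q$ at these points are those of the cosine.
Inserting them into the identities $q(v+h)-q(v-h)=h[q'(v+h)+q'(v-h)]$ and $4ch=q'(v+h)-q'(v-h)$ yields
\begin{equation}
\sin\beta\,(\sin h-h\cos h)=0,\quad 2c=-\cos\beta\,\frac{\sin h}{h}.
\end{equation}
If $\sin h=h\cos h$, then $\sin h\neq0$ and $g''(v\pm h)=\pm\sin\beta\sin h$.
Both values must be nonnegative, so $\sin\beta=0$ in this case as well.
Thus $\epsilon\equiv\cos\beta=\pm1$ and $q'(v)=-\sin\beta\cos h=0$, which makes $g$ symmetric about $v$:
\begin{equation}
g(v+y)=\epsilon\cos y-cy^2-q(v).
\label{eq:even}
\end{equation}
The conditions $g'=0$ and $g''\ge0$ become
\begin{equation}
\epsilon\sin h=-2ch,\qquad\epsilon\cos h\le-2c.
\label{eq:contact}
\end{equation}

We next show that $c>0$.
If $c=0$, Eq.~\eqref{eq:contact} gives $\epsilon\cos h=-1$, so $q\equiv-1$, contrary to $F>0$.
If $c<0$, we must have $\epsilon=1$, since otherwise $g(v)<g(v+h)=0$.
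We must also have $h\le\pi$, since otherwise $g(v+\pi)<g(v+h)$, and Eq.~\eqref{eq:contact} excludes $h=\pi$.
The inequality $g\ge0$ is then Eq.~\eqref{eq:MTineq}, so a minimizer occupies only $v\pm h$, with equal weights by Eq.~\eqref{eq:phase}.
This gives $\Delta E\,t=h<v=Et$, which contradicts $\Delta E>E$.

With $c>0$, any two interior zeros have the vertex of $q$ as their midpoint, so there is no third one.
To locate the vertex, we integrate $g(L-x)\ge0$ against a minimizer:
\begin{equation}
F\ge\int q(L-x)\,d\mu=F+c\,(L-2Et)(L-2v).
\end{equation}
Since $E<W/2$, this requires $v\ge L/2$.
The interior zeros contribute $\epsilon\cos h<0$ to the first integral in Eq.~\eqref{eq:phase}, so a band edge must be occupied.
If $v=L/2$, both edges are then zeros of $g$ by symmetry.
If $v>L/2$, the edge $L$ is not a zero, because its mirror image $2v-L$ would be a third interior zero.
In both cases $g(0)=0$, and $F>0$ forces $\epsilon\cos v>0$, that is, $\epsilon=\epsilon_v$.
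Equation~\eqref{eq:even} now reads
\begin{equation}
g(v+y)=\epsilon_v(\cos y-\cos v)+c\,(v^2-y^2).
\end{equation}
This even function is nonnegative for $|y|\le v$ and vanishes at $y=h<v$.
Therefore $c=\gamma(v)$, and $q$ is the right side of Eq.~\eqref{eq:vineq}.
The same function is negative at $y=h+2\pi$, so $v<h+2\pi$.
Together with $v+h<L$, this gives $v<L/2+\pi$.
Hence $F=\int q\,d\mu\le B$, which completes the proof of Eq.~\eqref{eq:main}.

The proof also identifies the fastest states.
Whenever $F>0$, they are either the qutrits of Eq.~\eqref{eq:weights}, or they are supported on $0$, $v\pm h$, and, if $v=L/2$, also $L$.
Taking a limit shows that four levels suffice at $\tau(0)$ too.

Three levels are not always enough to attain $F$.
For $L=4\pi$, the supremum $\gamma(2\pi)$ is reached at some $h\in(0,2\pi)$.
Put weight $r=Dt^2/(8\pi^2-2h^2)$ on each of $2\pi\pm h$, weight $E/W-r$ on $L$, and the rest on $0$.
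For small $D$ this state is admissible, and its amplitude $1-\gamma(2\pi)Dt^2>0$ saturates Eq.~\eqref{eq:B} at $v=2\pi$.
Any minimizer is then supported on these four points, where the moments and Eq.~\eqref{eq:phase} force the same positive weights.

Two interior zeros, however, require $L>3\pi$.
For $\epsilon=-1$, Eq.~\eqref{eq:contact} gives $0<\sin h\le h\cos h$, so $h>2\pi$ and $L>4\pi$.
For $\epsilon=1$, both $\sin h$ and $\cos h$ are negative while $\cos v>0$, so $h>\pi$ and $v>3\pi/2$.
The claim follows if $v=L/2$ or $v\ge2\pi$.
Otherwise $\pi<h<3\pi/2<v<2\pi$, and a minimizer has weight $w$ at $0$ and total weight $1-w$ at $v\pm h$.
Equation~\eqref{eq:phase} gives $w\cos v>(1-w)|\cos h|$ and $w|\sin v|\le(1-w)|\sin h|$.
Thus $\tan(2\pi-v)<\tan(h-\pi)$, and $L>v+h>3\pi$.
By continuity, we conclude that
\begin{equation}
F(t)=Q(t)\quad\text{for}\quad t\le\min\{3\pi/W,\,t_Q\},
\label{eq:qutrit}
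\end{equation}
where $t_Q$ is the first zero of $Q$.

We can now compare with the unified limit.
The time $\tau(\delta)$ is attained by an admissible state.
In the ML regime this state cannot saturate the MT bound, since $E-\Delta E<0$.
It can saturate the ML bound only if $E/\omega_+=p_\delta$, and the dual bound is weaker than the ML bound.
Therefore $\tau(\delta)>\tau_{\rm U}(\delta)$ throughout the regime, except at one value of $\Delta E/E$ for each $\delta$.
For orthogonalization there is no exception, because $p_0=1/2>E/\omega_+$.

To see the improvement in closed form, consider first the qubit $\lambda=\omega_+$, whose excited level has weight $p=E/\omega_+<1/2$.
Let $x_1=\omega_+t\le\pi$, and write its amplitude as $1-p+pe^{ix_1}=Ae^{i\theta}$, with $0\le\theta<x_1/2$.
In the variable $u=x-\theta$, the occupied points are $-\theta$ and $u_1=x_1-\theta$.
The interpolating parabola is
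\begin{equation}
q(u)=\cos u_1-(u-u_1)\sin u_1+c\,(u-u_1)^2,
\end{equation}
where $c=\phi(-\theta)$ and
\begin{equation}
\phi(u)=\frac{\cos u-\cos u_1+(u-u_1)\sin u_1}{(u-u_1)^2}.
\end{equation}
It lies below $\cos u$ wherever $\phi(u)\ge c$.
With $k=(u-u_1)/2$, we find
\begin{equation}
\phi'(u)=\sin\Big(\frac{u+u_1}{2}\Big)\frac{\sin k-k\cos k}{2k^3},
\end{equation}
which is nonnegative on $[-\theta,2\pi-u_1]$.
Hence $q\le\cos u$ on this interval.
In particular $q(2\pi-u_1)\le q(u_1)$, so $q'(\pi)\le0$; if $u_1=\pi$, then $q'(\pi)=0$ directly.
For $u\in[-\theta,\pi]$ it follows that $q(2\pi-u)\le q(u)\le\cos(2\pi-u)$.
The parabola is thus a valid minorant whenever $L\le2\pi$.

If $c\le0$, it is valid for any $L$, since then $q(u)\le q(\pi)\le-1$ for all $u\ge\pi$.
From $Ae^{iu_1}=(1-p)e^{ix_1}+p$ we obtain
\begin{equation}
Acx_1^2=(1-2p)(1-\cos x_1)-(1-p)\,x_1\sin x_1 .
\end{equation}
Thus $c\le0$ exactly when $x_1\le x_c(p)$, the root in $(0,\pi)$ of $(1-2p)\tan(x/2)=(1-p)x$.
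In either situation the qubit is the fastest state:
\begin{equation}
\begin{gathered}
F(t)^2=1-\frac{4\Delta E^2}{\omega_+^2}\sin^2\frac{\omega_+t}{2}\\
\text{for}\quad t\le\max\Big\{\frac{x_c(p)}{\omega_+},\,\min\Big\{\frac{\pi}{\omega_+},\frac{2\pi}{W}\Big\}\Big\}.
\end{gathered}
\label{eq:qubit}
\end{equation}
This curve replaces the initial MT stage of Ref.~\cite{Ness2022}, and reduces to it as $\Delta E\to E$.

The same calculation solves the case $W=\infty$, with $F$ read as an infimum.
Equation~\eqref{eq:qubit} holds until $t=x_c(p)/\omega_+$.
For later times $t<\pi/(2E)$, continuity provides $p'\in(p,1/2)$ with $p'x_c(p')=Et$.
The qubit with excited weight $p'$ and gap $E/p'$ has $c=0$, so it minimizes the overlap among all states of mean $E$.
Its variance is below $\Delta E^2$, but the deficit can be supplied by a vanishing weight at a diverging energy, as in Ref.~\cite{LT}.
Without an upper band edge, the exact limit is therefore Eq.~\eqref{eq:qubit} followed by the ML bound.

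A finite band forbids this construction, which has a marked effect on orthogonalization.
The inequality $\sin(y/2)\ge y/\pi$ on $[0,\pi]$ gives $\gamma(\pi)=2/\pi^2$.
For $t\le2\pi/W$, the choice $v=\pi$ in Eq.~\eqref{eq:B} then yields
\begin{equation}
F(t)\ge\Big(1-\frac{2Et}{\pi}\Big)^2+\frac{2t^2}{\pi^2}\big(\Delta E^2-E^2\big)>0 .
\label{eq:jump}
\end{equation}
Every state in the ML regime or its dual thus needs longer than $2\pi/W$ to orthogonalize, which is twice the bandwidth limit.
On the boundary $\Delta E=E$, in contrast, $\tau(0)=\pi/(2E)$.
For $W/4<E<W/2$, the optimal time therefore jumps across the boundary, although Eq.~\eqref{eq:unified} is continuous there.

Qutrits provide an exactly solvable example.
Place the weights $\frac12$, $\frac12-s$, $s$ on the energies $0$, $W/3$, $W$, with $0<s<\frac12$.
This state has $E=(1+4s)W/6$ and $D=W(W-2E)/6$, lies in the ML regime, and orthogonalizes at $3\pi/W$.
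Suppose some state with the same moments were faster.
By Eqs.~\eqref{eq:qutrit} and \eqref{eq:jump}, some $\mu_\lambda$ would have zero amplitude at $\ell\equiv L/2\in(\pi,3\pi/2)$.
With $y=\lambda t-\ell$, this means
\begin{equation}
\begin{aligned}
w_1\cos y&=(w_0+w_2)|\cos\ell|,\\
w_1\sin y&=(w_2-w_0)|\sin\ell|.
\end{aligned}
\end{equation}
Hence $|y|<\pi/2$ and $|\tan y|\le\tan\ell$, so $|y|\le\ell-\pi$ and $|w_2-w_0|\le w_1$.
Since $Dt^2=w_1(\ell^2-y^2)$, we obtain
\begin{equation}
\Big(\frac W2-E\Big)t\le w_1(\ell+|y|)=\frac{Dt^2}{\ell-|y|}\le\frac{Dt^2}{\pi}.
\end{equation}
This gives $t\ge3\pi/W$, a contradiction.
Thus $\tau(0)=3\pi/W=(1+4s)\,\tau_{\rm U}(0)$ for the whole family.

The gain grows without bound as $D\to0$.
Split $\mu$ into the parts $(1-x/L)\mu$ and $(x/L)\mu$, whose masses are $1-\eta$ and $\eta\equiv E/W$.
The first part, once normalized, has mean energy $\omega_-$.
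If the full overlap is $\delta<1-2\eta$, the triangle inequality limits the overlap of this part to $\delta'=(\delta+\eta)/(1-\eta)<1$.
Applying the ML bound to it gives
\begin{equation}
\tau(\delta)\ge\tau_D(\delta)\equiv\frac{W-E}{D}\;\alpha\Big(\frac{\delta W+E}{W-E}\Big).
\label{eq:tauD}
\end{equation}

This bound is asymptotically exact: $\tau/\tau_D\to1$ as $D\to0$ at fixed $E$, $W$, and $\delta$.
To show this, take a closed interval $J$ of positive length inside $|1-2r|<\delta'$ on which $rX(r,\delta')$ is as close to $\alpha(\delta')$ as desired.
For $\lambda=\omega_-/r$, the weights in Eq.~\eqref{eq:weights} tend to $(1-\eta)(1-r)$, $(1-\eta)r$, and $\eta$, uniformly for $r\in J$.
Let $t(r)$ be the first time at which $|w_0+w_1e^{i\lambda t}|=w_2+\delta$.
For small $D$ it is continuous on $J$, and $\omega_-t(r)\to rX(r,\delta')$ uniformly.
The limit is analytic in $r$ and takes different values at the two ends of $|1-2r|\le\delta'$, so it is not constant on $J$.
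As $D\to0$, the phase $Wt(r)$ therefore sweeps an ever longer interval, while the phase of $w_0+w_1e^{i\lambda t(r)}$ stays in $[0,\pi]$.
For some $r\in J$ the two phases are opposite.
The overlap is then exactly $\delta$, which proves the claim.

A simpler form follows from $\alpha(\delta)\ge(1-\delta)/\kappa$, where $\kappa=\sup_{x>0}(1-\cos x)/x<0.725$ \cite{Chau2010}.
Combining Eq.~\eqref{eq:tauD} with its dual, we find
\begin{equation}
\tau(0)\ge\frac{|W-2E|}{\kappa\,[E(W-E)-\Delta E^2]} .
\label{eq:simple}
\end{equation}
Take $E=W/6$ and $\Delta E=W/3$, the moments used in Fig.~3(a) of Ref.~\cite{Ness2022}.
The unified limit allows orthogonalization at $3\pi/W\approx9.4/W$, whereas Eq.~\eqref{eq:simple} excludes it before $33/W$.
For the same moments, Eq.~\eqref{eq:qubit} gives the exact curve $F^2=1-\frac{16}{25}\sin^2(5Wt/12)$ down to $F=3/5$.

Testing these results requires the same quantities as existing tests of speed limits with trapped atoms \cite{Ness2021} and superconducting circuits \cite{Zhu}: the overlap, two energy moments, and the spectral edges.
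A qutrit with adjustable populations and a tunable middle level can saturate the limit over the whole range of Eq.~\eqref{eq:qutrit}.
A fourth tunable level is enough for every $\delta$.

In summary, we have determined the shortest time in which a state of given mean energy, uncertainty, and energy band can reach any prescribed overlap.
In the MT regime it is the MT time.
In the other two regimes it follows from Eq.~\eqref{eq:main}, and it can exceed the unified limit by any factor.

The optimality of this limit refers to the information it uses.
Bounds built from higher or fractional moments \cite{LZ,Andrews,CZ} draw on further properties of the state, and can be stronger for a particular state when those are known.
The duality argument above holds for any finite set of moments, but the symmetry in Eq.~\eqref{eq:even} relies on $q$ being quadratic.
The exact limit for three or more moments is not addressed here.

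\end{document}
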